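\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{noname}[lem]{}

\begin{document}

\title[Ungraded equivalences of twisted Leavitt path algebras]
{A dynamical characterization of ungraded equivalences between
Galois twists of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilich and Dor-On showed that the Leavitt path algebra of a finite
essential graph, together with its grading, determines the edge shift
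up to conjugacy. In this paper we prove that the grading can be
discarded once the edges act on the coefficients through a topological
generator of an infinite procyclic Galois group. For finite essential
graphs with Condition (L), and in every characteristic, each Morita
equivalence between the twisted algebras is automatically graded, and
one exists if and only if the edge shifts are conjugate. Over a finite
field, Hazrat's invariant classifies the same algebras up to Morita
equivalence over all sufficiently large finite extensions.
\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L(E)$ of a graph $E$ was defined in
\cite{AA1} and \cite{AMP}. Its classification theory is closely tied to
the dynamics of the edge shift of $E$. Flow equivalent irreducible
graphs give Morita equivalent algebras \cite{ALPS}, and conjugate edge
shifts give graded Morita equivalent algebras \cite{Hazrat2, AP}. The
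difficult direction is to recover the dynamics from the algebra. For a
long time this could be done only for isomorphisms that preserve the
diagonal subalgebra, see e.g.\ \cite{CR}.

Hazrat conjectured in \cite{Hazrat} that the ordered
$\Z[x,x^{-1}]$-module $K_0^{gr}(L(E))$, with its order-unit, determines
$L(E)$ as a graded algebra. For finite essential graphs this module
encodes shift equivalence, and Ara and Pardo \cite{AP} proved that the
conjecture holds up to a twist by a locally inner automorphism of
$L(E)_0$. Recently Bilich and Dor-On \cite{BD} showed that graded Morita
equivalence is the same as strong shift equivalence. Thus the diagonal
is not needed, and Hazrat's conjecture fails by the examples of Kim and
Roush \cite{KR}. Their argument takes place inside $L(E)_0$, so it
requires the equivalence to be graded.

In this paper we remove the grading from the hypotheses as well, for a
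natural twist of $L(E)$. Let $K/k$ be an infinite algebraic extension,
and let $\sigma$ be an automorphism of $K$ with fixed field $k$. The
basic example is the Frobenius automorphism of $\overline{\F}_p$. We
write $L^\sigma(E)$ for the Leavitt path algebra with coefficients in
$K$ in which the edges satisfy $ea=\sigma(a)e$ for $a\in K$. This is a
twist in the sense of Zhang \cite{Zhang}; other twists of Leavitt path
algebras are studied in \cite{AP} and \cite{NS}. For finite essential
graphs with Condition (L), we prove that every Morita equivalence between
the $k$-algebras $L^\sigma(E)$ and $L^\sigma(F)$ admits a grading, and
that such an equivalence exists precisely when the edge shifts are
conjugate (Theorem \ref{thm:main}). In the purely infinite simple case we
also classify the algebras up to isomorphism (Theorem \ref{thm:iso}).

Hazrat's invariant has an exact place in this picture. When $k=\F_q$, it
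is a complete invariant for ungraded Morita equivalence over $\F_{q^n}$
for all large $n$ (Theorem \ref{thm:hazrat}). The gap between shift
equivalence and conjugacy thus becomes a failure of descent. In
particular, there are purely infinite simple $\F_p$-algebras that have
the same algebraic K-groups in all degrees, and are Morita equivalent
over every large finite field of characteristic $p$, but are not Morita
equivalent (Corollary \ref{cor:KR}).

These results fall short of the ungraded classification of the untwisted
algebras. We use in an essential way that $\sigma$ has infinite order,
and we do not decide whether $L_2$ is isomorphic to its Cuntz splice
$L_{2_-}$, the question recalled in \cite[Example 4.2]{AP}.

The plan of the paper is the following. Section \ref{sec:prelim} fixes
notation and introduces the twisted algebras. In Section
\ref{sec:graded} we treat graded equivalences, by adapting the
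intersection argument of \cite{BD}. In Section \ref{sec:main} we state
the main theorem and reduce it to a finiteness property of arbitrary
Morita contexts. That property is the heart of the paper, and it is
proved in Section \ref{sec:bound}. Section \ref{sec:scalars} deals with
extension of scalars and Hazrat's invariant.

\section{Preliminaries}\label{sec:prelim}

All graphs $E=(E^0,E^1,r,s)$ are finite. We write $E^n$ for the set of
paths of length $n$, and $A_E$ for the matrix whose $(v,w)$ entry is the
number of edges from $v$ to $w$. A graph is \emph{essential} if it has
neither sinks nor sources, and it satisfies \emph{Condition (L)} if
every cycle has an exit. A strongly connected graph with at least one
edge has both properties, unless it is a single cycle. If $E$ is
essential and satisfies Condition (L), then
\begin{equation}\label{eq:L}
\text{every vertex emits at least two paths of length } |E^0|.
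\end{equation}
Indeed, a unique such path would contain a cycle without exits.

Let $k$ be a field. The \emph{Leavitt path algebra} $L(E)=L_k(E)$ is
generated by orthogonal idempotents $v\in E^0$ and by elements $e,e^*$,
for $e\in E^1$, subject to
\[
s(e)e=e=er(e),\quad r(e)e^*=e^*=e^*s(e),\quad e^*f=\delta_{e,f}\,r(e),
\]
and $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink. It contains the
path algebra $kE$, it is spanned by the elements $\mu\nu^*$ with
$\mu,\nu$ paths, and it is $\Z$-graded by $\deg\mu\nu^*=|\mu|-|\nu|$.
\emph{From now on all graphs are essential.} Then
\begin{equation}\label{eq:CK}
1=\sum_{\mu\in E^n}\mu\mu^*\quad(n\ge0),\qquad
1\in L(E)_jL(E)_{-j}\quad(j\in\Z).
\end{equation}

Throughout, $K/k$ is an infinite algebraic extension and $\sigma$ is an
automorphism of $K$ with fixed field $k$. Every element of $K$ has a
finite $\sigma$-orbit. Hence $K$ is the union of the fixed fields of the
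powers $\sigma^n$, $n\geq 1$, and these are finite cyclic extensions of
$k$. It follows that $\sigma$ has infinite order, that $K/k$ is Galois
with abelian group, and that every finite subextension $C/k$ is cyclic
with group generated by $\sigma|_C$. We call such a field $C$ a
\emph{layer}. Besides $\overline{\F}_q/\F_q$, one can take the
cyclotomic $\Z_\ell$-extension of $\mathbb Q$, so all characteristics
occur.

\begin{defi}
For a $\Z$-graded $k$-algebra $\mathcal A$, let $\mathcal A^\sigma$ be
$K\otimes_k\mathcal A$ with the product
\[
(a\otimes x)(b\otimes y)=a\sigma^j(b)\otimes xy
\qquad(x\in\mathcal A_j).
\]
We put $L^\sigma(E)=L(E)^\sigma$.
\end{defi}

Write $R=L^\sigma(E)$. It is a graded $k$-algebra containing $K$ and
$L(E)$, and $(ax)^*=x^*a$, for $a\in K$ and $x\in L(E)$, defines an
involution on it. The component $R_0$ is the increasing union of the
split semisimple $K$-algebras
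\[
Q_n(E)=\sum_{\mu,\nu\in E^n}K\mu\nu^*,
\]
each of which has one simple factor for each vertex. We will use the
subrings
\[
P=K\otimes kE,\qquad P_C=C\otimes kE,\qquad R_C=C\otimes L(E),
\]
where $C$ is a layer. By \eqref{eq:CK}, $R$ is the increasing union of
the graded left $P$-modules
\begin{equation}\label{eq:depth}
R_{(d)}=\bigoplus_{\nu\in E^d}P\nu^*
=\{x\in R\mid x\nu\in P\text{ for all }\nu\in E^d\}.
\end{equation}
Since $P\nu^*\cong Pr(\nu)$ and $P$ is free as a left $P_C$-module, $R$
is flat as a left $P_C$-module. A subset of $R$ is \emph{small} if it
lies in $K\otimes V$ for a finite-dimensional graded subspace $V$ of
$L(E)$. Note that $K\otimes V$ is a finite-dimensional $K$-space on
either side. For a second graph $F$ we write $R',P',P'_C,\dots$ for the
corresponding objects.

\begin{lem}\label{lem:pis}
If $E$ is strongly connected and is not a cycle, then $L^\sigma(E)$ is
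purely infinite simple.
\end{lem}

\begin{proof}
Clearly $R$ is not a division ring, so we must show that $1\in RxR$ with
a single summand, for each $x\ne0$. We may assume that $x\in vPw$ for
vertices $v,w$. Let $\mu$ be a longest path occurring in $x$. If another
path $\rho$ occurs in $x$, and $\theta$ is a path from $w$ with
$(\mu\theta)^*\rho\theta\neq0$, then $\mu=\rho\rho'$ and $\theta$ is an
initial segment of $\rho'\rho'\rho'\cdots$. The number of paths of
length $n$ from $w$ tends to infinity with $n$, so some $\theta$ avoids
these finitely many possibilities. Then
$(\mu\theta)^*x\theta=a\,r(\theta)$ with $a\in K^\times$. As $L(E)$ is
purely infinite simple \cite{AA2}, we have $y\,r(\theta)z=1$ for some
$y,z\in L(E)$.
\end{proof}

\begin{lem}\label{lem:K0}
Let $a=(a_v)$ and $b=(b_v)$ be vectors of non-negative integers such
that $\bigoplus_v(vR)^{a_v}\cong\bigoplus_v(vR)^{b_v}$. Then $a$ and $b$
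have the same class in $\coker(I-A_E^t)$.
\end{lem}

\begin{proof}
Identify the two modules, and consider the $P$-submodules
$U=\bigoplus(vP)^{a_v}$ and $V=\bigoplus(vP)^{b_v}$. Let $J$ be the
ideal of $P$ generated by the edges, so that
$vJ\cong\bigoplus_{s(e)=v}r(e)P$. By \eqref{eq:depth} there are $d,h$
with $VJ^h\subseteq UJ^d\subseteq V$. Thus $V/UJ^d$ has a finite
composition series with factors of the form $vP/vJ$. Consequently
$[V]-[UJ^d]$ is a sum of classes $[vP]-[vJ]$ in $K_0(P)$. Passing to
$K_0(P/J)=\Z^{E^0}$, we see that $b-(A_E^t)^da$ lies in the image of
$I-A_E^t$.
\end{proof}

Morita equivalences are always understood to be $k$-linear. This is no
restriction when $k$ is a prime field. Such an equivalence between $R$
and $R'$ is given by a \emph{context}, by which we mean a $k$-algebra
\[
\begin{pmatrix}R&M\\N&R'\end{pmatrix}
\qquad\text{with } MN=R \text{ and } NM=R'.
\]
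The context is \emph{graded} if $M$ and $N$ carry $\Z$-gradings which,
together with those of $R$ and $R'$, make it a graded algebra.

Finally, an \emph{elementary shift equivalence} from $A$ to $B$ is a
pair $(S,T)$ of non-negative integral matrices with $A=TS$ and $B=ST$. A
\emph{strong shift equivalence} is a finite chain
$(S_1,T_1),\dots,(S_l,T_l)$ of elementary ones. We call
$S=S_l\cdots S_1$ its \emph{matrix}; it induces an isomorphism
$\coker(I-A)\to\coker(I-B)$. By Williams' Theorem \cite{W}, the edge
shifts of $E$ and $F$ are conjugate if and only if $A_E^t$ and $A_F^t$
are strongly shift equivalent. We write $\one$ for a column of ones.

\section{Graded equivalences and strong shift equivalence}
\label{sec:graded}

In this section we relate graded contexts to strong shift equivalences.
One direction follows by twisting a known construction.

\begin{prop}\label{prop:easy}
Let $S$ be the matrix of a strong shift equivalence from $A_E^t$ to
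$A_F^t$. Then there is a graded context between $L^\sigma(E)$ and
$L^\sigma(F)$. If moreover $F$ is strongly connected and is not a cycle,
and $S\one=\one$ in $\coker(I-A_F^t)$, then
$L^\sigma(E)\cong L^\sigma(F)$.
\end{prop}

\begin{proof}
By \cite[Theorem 3.12]{AP} (see also \cite{Hazrat2}), there is a graded
context $\mathcal A$ between $L(E)$ and $L(F)$ which induces on
$K_0^{gr}$ the isomorphism determined by $S$. In particular, its
$L(E)$-$L(F)$-bimodule $M$ has class $S\one$ in
$K_0(L(F))=\coker(I-A_F^t)$. The twist $\mathcal A^\sigma$ is a graded
context between $R$ and $R'$, and $K\otimes M\cong M\otimes_{L(F)}R'$ as
right $R'$-modules.

Under the additional hypotheses $L(F)$ is purely infinite simple, so its
nonzero finitely generated projective modules are determined by their
classes in $K_0$ \cite{AGP}. Hence $M\cong L(F)$ and $K\otimes M\cong
R'$. Taking endomorphism rings gives $R\cong R'$.
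\end{proof}

For the converse we need to compare the two copies of $K$, one in $R$
and one in $R'$.

\begin{defi}
A context between $R$ and $R'$ is \emph{bounded} if the sets
$nKm\subseteq R'$ and $mKn\subseteq R$ are small for all $m\in M$ and
$n\in N$.
\end{defi}

The next lemma is the intersection argument of Bilich and Dor-On
\cite[Section 3]{BD}. We write it with projective modules, so as to keep
track of the map on $K_0$. Call a finite-dimensional $K$-subalgebra
$\cB$ of $R_0$ \emph{admissible} if $Q_0(E)\subseteq\cB$ and
$e^*\cB f\subseteq\cB$ for all $e,f\in E^1$. In that case
\[
X_\cB=\bigoplus_{e\in E^1}e\cB\subseteq R_1
\]
is a $\cB$-bimodule, because $bf=\sum_ee(e^*bf)$. It is finitely
generated and projective on the right. The group $K_0(\cB)$ is free on
the classes of the indecomposable projective modules. In this basis,
$-\otimes_\cB X_\cB$ is given by a non-negative integral matrix $A_\cB$.
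For $\cB=Q_0(E)$ we get $A_\cB=A_E^t$.

\begin{lem}\label{lem:chain}
Let $\cB$ be admissible. There is a strong shift equivalence from
$A_E^t$ to $A_\cB$ whose matrix is that of the map
$K_0(Q_0(E))\to K_0(\cB)$ induced by the inclusion.
\end{lem}

\begin{proof}
The algebras $\cB_i=\cB\cap Q_i(E)$ are admissible, $\cB_0=Q_0(E)$, and
$\cB_i=\cB$ for large $i$. Since $e^*Q_{i+1}(E)f\subseteq Q_i(E)$, we
have $e^*\cB_{i+1}f\subseteq\cB_i$. Thus $X_{\cB_i}$ is a
$\cB_{i+1}$-$\cB_i$-bimodule, and multiplication is an isomorphism
$X_{\cB_i}\otimes_{\cB_i}\cB_{i+1}\to X_{\cB_{i+1}}$ of
$\cB_{i+1}$-bimodules. Let $S_i$ and $T_i$ be the matrices of
$-\otimes_{\cB_i}\cB_{i+1}$ and $-\otimes_{\cB_{i+1}}X_{\cB_i}$ on
$K_0$. They are non-negative, $T_iS_i=A_{\cB_i}$, and
$S_iT_i=A_{\cB_{i+1}}$.
\end{proof}

\begin{theor}\label{thm:graded}
Suppose given a context between $R=L^\sigma(E)$ and $R'=L^\sigma(F)$
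which is graded and bounded. Then there is a strong shift equivalence
from $A_E^t$ to $A_F^t$ whose matrix $S$ satisfies
\[
M\cong\bigoplus_{w\in F^0}(wR')^{(S\one)_w}
\]
as right $R'$-modules.
\end{theor}

\begin{proof}
By \eqref{eq:CK} we have $1\in M_dN_{-d}$ and $1\in N_{-d}M_d$ for every
$d\in\Z$. Write $1=\sum m'_in'_i$ with $m'_i\in M_0$ and $n'_i\in N_0$.
The idempotent matrix $(n'_im'_l)$ has its entries in some $Q_d(F)$, and
so it is equivalent to a diagonal matrix with entries $\mu_i\mu_i^*$,
where $\mu_i\in F^d$. Changing the families $(m'_i)$ and $(n'_i)$
accordingly, we may assume that $n'_im'_l=\delta_{i,l}\mu_i\mu_i^*$. Put
$m_i=m'_i\mu_i$, $n_i=\mu_i^*n'_i$ and $w_i=r(\mu_i)$. Then
\[
m_i\in M_d,\qquad n_i\in N_{-d},\qquad \sum_im_in_i=1,\qquad
n_im_l=\delta_{i,l}w_i .
\]

For $j\ge0$ let $I_j$ be the set of pairs $\iota=(i,\mu)$ with
$\mu\in F^j$ and $s(\mu)=w_i$. Put $x_\iota=m_i\mu$, $y_\iota=\mu^*n_i$
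and $r(\iota)=r(\mu)$. We have $\sum_{\iota\in I_j}x_\iota y_\iota=1$,
and $y_\iota x_\kappa=\delta_{\iota,\kappa}r(\iota)$ for
$\iota,\kappa\in I_j$. Define
\[
\cB=\sum_{\iota,\kappa\in I_j}x_\iota Ky_\kappa,\qquad
H=\sum_{\substack{\iota\in I_{j+1}\\ \kappa\in I_j}}x_\iota Ky_\kappa,
\qquad
H'=\sum_{\substack{\iota\in I_{j}\\ \kappa\in I_{j+1}}}x_\iota Ky_\kappa .
\]
These sets increase with $j$. They exhaust $R_0$, $R_1$ and $R_{-1}$
respectively, because $z=\sum_{i,l}m_i(n_izm_l)n_l$ for $z\in R$.
Moreover $\cB$ is a subring, $\cB H\cB\subseteq H$ and
$H'H\subseteq\cB$.

Fix $j$ so large that the following conditions hold.
\begin{enumerate}
\item Every $e\in E^1$ satisfies $e\in H$ and $e^*\in H'$.
\item $Q_0(E)\subseteq\cB$. This is possible because the sets
$n_iKvm_l$, for $v\in E^0$, are small.
\item The map $r\colon I_j\to F^0$ is onto. To see that this is
possible, note that $1\in N_{-d}M_d\subseteq\sum_iR'_0w_iR'_0$. So, for
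large $j$, the $w_i$ generate $Q_j(F)$ as an ideal.
\end{enumerate}
Each set $x_\iota Ky_\kappa$ is small, so $\cB$ is a finite-dimensional
$K$-subalgebra of $R_0$. By (1), $e^*\cB f\subseteq H'H\subseteq\cB$.
Hence $\cB$ is admissible. Also $X_\cB=H$, since $h=\sum_ee(e^*h)$ for
$h\in H$.

By (3), the ring $\cB$ is a product of matrix rings over $K$ indexed by
$F^0$. Its simple right modules are
$U_w=\sum_{\kappa\in I_j,\,r(\kappa)=w}Ky_\kappa$. If $\iota\in I_j$ and
$r(\iota)=w$, then $p_w=x_\iota y_\iota$ is an idempotent with
$p_w\cB\cong U_w$, and
\[
p_wH=\bigoplus_{s(f)=w}x_\iota fU_{r(f)}\cong\bigoplus_{s(f)=w}U_{r(f)} .
\]
Therefore $A_\cB=A_F^t$, and Lemma \ref{lem:chain} gives a strong shift
equivalence from $A_E^t$ to $A_F^t$ with
$\cB\cong\bigoplus_w(p_w\cB)^{(S\one)_w}$. Tensor this isomorphism with
$M$ over $\cB$. Left multiplication by $y_\iota$ is an isomorphism
$p_wM\to wR'$, and the result follows.
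\end{proof}

\section{A characterization of ungraded equivalences}\label{sec:main}

We can now state the main result.

\begin{theor}\label{thm:main}
Let $E$ and $F$ be finite essential graphs with Condition (L). Every
context between $L^\sigma(E)$ and $L^\sigma(F)$ admits a grading.
Moreover, the following are equivalent:
\begin{enumerate}
\item $L^\sigma(E)$ and $L^\sigma(F)$ are Morita equivalent.
\item There is a graded context between $L^\sigma(E)$ and $L^\sigma(F)$.
\item The edge shifts of $E$ and $F$ are conjugate.
\end{enumerate}
\end{theor}

The implication $(3)\Rightarrow(2)$ is Proposition \ref{prop:easy}, and
$(2)\Rightarrow(1)$ is obvious. Let us explain the strategy for the
rest. The grading of $R$ can be read from the subfield $K$, since
\begin{equation}\label{eq:eigen}
R_j=\{x\in R\mid xa=\sigma^j(a)x\text{ for all }a\in K\}.
\end{equation}
However, $K$ is not central and it is not finitely generated, and there
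is no evident reason why an equivalence should take any notice of it.
That it does is the content of the following theorem, whose proof we
postpone to Section \ref{sec:bound}.

\begin{theor}\label{thm:bounded}
Let $E$ and $F$ be finite essential graphs with Condition (L). Then
every context between $L^\sigma(E)$ and $L^\sigma(F)$ is bounded.
\end{theor}

Granting this, the grading comes from diagonalizing the action of $K$.

\begin{lem}\label{lem:grading}
Every bounded context between $R$ and $R'$ admits a grading.
\end{lem}

\begin{proof}
Put $G=\Gal(K/k)$. For a $K$-bimodule $V$ and $\tau\in G$, let
\[
V[\tau]=\{x\in V\mid xa=\tau(a)x\text{ for all }a\in K\}.
\]
The sum of these simultaneous eigenspaces is direct.

Write $1=\sum m_in_i$ with $m_i\in M$ and $n_i\in N$. For $m\in M$ we
have $Km\subseteq\sum m_i(n_iKm)$, so the $K$-bimodule generated by $m$
is finite-dimensional as a right $K$-space. The left multiplications by
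elements $a\in K$ are commuting linear operators on this space. Each is
annihilated by the minimal polynomial of $a$ over $k$, which splits in
$K$ with distinct roots. So they are simultaneously diagonalizable. A
system of eigenvalues is a $k$-algebra endomorphism of $K$, that is, an
element of $G$. Thus $M=\bigoplus_\tau M[\tau]$, and likewise
$N=\bigoplus_\tau N[\tau]$. Since $\sigma$ has infinite order,
$R[\sigma^j]=R_j$, and $R[\tau]=0$ for $\tau\notin\langle\sigma\rangle$.
The same holds for $R'$. These decompositions form a $G$-grading of the
context.

By choosing coset representatives, take a function $d\colon G\to\Z$ with
$d(\sigma\tau)=d(\tau)+1$. Give $M[\tau]$ the degree $d(\tau)$, and give
$N[\tau]$ the degree $-d(\tau^{-1})$. As $G$ is abelian, $M$ and $N$
become graded bimodules. If $M[\tau]N[\tau']$ or $N[\tau']M[\tau]$ is
nonzero, then $\tau\tau'=\sigma^j$ for some $j$, the product has degree
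$j$, and $d(\tau)-d(\tau'^{-1})=j$. So the context is graded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Any context is bounded by Theorem \ref{thm:bounded}, and so it admits a
grading by Lemma \ref{lem:grading}. Theorem \ref{thm:graded} and
Williams' Theorem now give $(1)\Rightarrow(3)$.
\end{proof}

In the purely infinite simple case, the position of the unit is the only
further invariant.

\begin{theor}\label{thm:iso}
Let $E$ and $F$ be strongly connected essential graphs which are not
cycles. Then $L^\sigma(E)\cong L^\sigma(F)$ as $k$-algebras if and only
if there is a strong shift equivalence from $A_E^t$ to $A_F^t$ whose
matrix $S$ satisfies $S\one=\one$ in $\coker(I-A_F^t)$.
\end{theor}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:easy}. Conversely,
an isomorphism gives a context with $M\cong R'$ as a right module. By
Theorem \ref{thm:bounded}, Lemma \ref{lem:grading} and Theorem
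\ref{thm:graded}, there is a strong shift equivalence with
$R'\cong\bigoplus_w(wR')^{(S\one)_w}$. Now apply Lemma \ref{lem:K0}.
\end{proof}

\begin{rema}
Theorem \ref{thm:main} is false for the untwisted algebras. Subdividing
one loop of the graph with one vertex and two loops preserves the Morita
class of $L(E)$ \cite{ALPS}, but it changes the entropy of the edge
shift.
\end{rema}

\section{Bounding the coefficient field}\label{sec:bound}

This section is devoted to the proof of Theorem \ref{thm:bounded}. Fix
graphs $E,F$ as in its statement and a context between $R=L^\sigma(E)$
and $R'=L^\sigma(F)$. Put $c=|F^0|$.

There are three steps. First we construct a module which detects the
subring $P'$. Next we carry this module across the equivalence, and
deduce that the whole path algebra $kE$ involves ghost paths of $F$ of
bounded length only. Finally we show that this forces a bound for the
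elements of $K$ which does not depend on their layer.

\subsection{A test module}

Let $\Phi$ be the free group on $F^1$, with a two-sided invariant total
order, and let $D=k(\!(\Phi)\!)$ be the Mal'cev--Neumann division ring
\cite[\S6 and \S14]{Lam}. It contains the group algebra $k\Phi$. For a
$k$-algebra $\mathcal A$, put
$\widetilde{\mathcal A}=D^{\mathrm{op}}\otimes_k\mathcal A$. We regard
right $\widetilde{\mathcal A}$-modules as $D$-$\mathcal A$-bimodules.

For a layer $C$ we have $D\otimes_kC\cong C(\!(\Phi)\!)$, so
$\widetilde C$ is a division ring. The ring $\widetilde{P_C}$ has the
paths as a basis over $\widetilde C$, on either side. The following
lemma is a skew form of a result of Lewin \cite{Lewin}, which was
extended to path algebras by Ara and Brustenga \cite{AB}.

\begin{lem}\label{lem:lewin}
A finitely presented right $\widetilde{P_C}$-module $W$ either is
finite-dimensional over $D$, or contains a copy of $v\widetilde{P_C}$
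for some $v\in E^0$.
\end{lem}

\begin{proof}
Write $W=U/V$, where $U$ is free on $\varepsilon_1,\dots,\varepsilon_t$.
Order the monomials $\varepsilon_i\mu$ first by length and then
lexicographically. Let $\bar g$ denote the largest monomial occurring in
a nonzero $g\in U$. Choose finitely many nonzero generators $g_j$ of
$V$, each satisfying $g_j=g_jv_j$ for a vertex $v_j$. Then
$\overline{g_j\mu}=\bar g_j\mu$ whenever $s(\mu)=v_j$.

If $\bar g_l=\bar g_j\mu$ with $l\ne j$, we subtract from $g_l$ a
suitable element of $g_j\mu\widetilde C$. This lowers $\bar g_l$, or
makes $g_l$ zero, in which case we discard it. After finitely many
steps, no $\bar g_j$ is an initial segment of another. The elements
$g_j\mu$ now span $V$ over $\widetilde C$ and have distinct largest
monomials. Hence the monomials having no $\bar g_j$ as an initial
segment give a $\widetilde C$-basis of $W$.

If this basis is infinite, it contains a monomial $\varepsilon_i\mu$
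longer than all the $\bar g_j$. Every extension of this monomial belongs
to the basis, so it generates a copy of $r(\mu)\widetilde{P_C}$.
\end{proof}

Let $X$ be the left $D$-space with basis $\{x_w\mid w\in F^0\}$. We make
it a $D$-$kF$-bimodule by
\[
x_w\cdot w'=\delta_{w,w'}x_w,\qquad
x_w\cdot f=\delta_{w,s(f)}\,f\,x_{r(f)},
\]
where the last $f$ is the element of $\Phi\subseteq D$. These formulas
are a finite presentation of $X$ over $\widetilde{kF}$. Thus
\[
Y=X\otimes_{kF}R'
\]
is a finitely presented $\widetilde{R'}$-module. Put
$X_K=X\otimes_{kF}P'$, which is $X\otimes_kK$ as a $D$-space. By
\eqref{eq:depth}, $Y$ is the direct limit of the spaces
$\bigoplus_{\nu\in F^d}X_Kr(\nu)\otimes\nu^*$ under the maps
\[
x\otimes\nu^*\longmapsto\sum_{s(f)=r(\nu)}xf\otimes(\nu f)^*.
\]
These maps are injective, because $F$ has no sinks and each edge $f$
acts injectively on $X_Ks(f)$. So $X_K\subseteq Y$, and for each
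$y\in Y$ we have $y\nu\in X_K$ for all sufficiently long paths $\nu$.

\begin{lem}\label{lem:noproj}
The $\widetilde{R'}$-module $Y$ has no nonzero projective submodule.
\end{lem}

\begin{proof}
Given $y\in Y$, there are $d$ and a layer $C$ such that
$y\nu\in X\otimes_kC$ for all $\nu\in F^d$. The space $X\otimes_kC$ is
stable under $kF$. Hence the $D$-$kF$-bimodule generated by $y$ is
finite-dimensional over $D$.

On the other hand, let $z$ be a nonzero element of a free
$\widetilde{R'}$-module. By \eqref{eq:CK} and \eqref{eq:depth}, some
$z\nu$ is nonzero and has its coordinates in $\widetilde{P'}$.
Multiplying it by longer and longer paths from $r(\nu)$ produces
elements of unbounded degree. So the bimodule generated by $z$ is
infinite-dimensional.
\end{proof}

Condition (L) enters in the next lemma.

\begin{lem}\label{lem:test}
If $b\in R'$ and $x_w\otimes b\in X_K$ for all $w\in F^0$, then
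$b\in R'_{(c)}$.
\end{lem}

\begin{proof}
Expanding $b$ in a $k$-basis of $K$, written on the right, we reduce to
the case where $b\in L(F)$ and $x_w\otimes b\in X$ for all $w$. We may
also assume that $b=wbw'$ for vertices $w,w'$. Write
$x_w\otimes b=\lambda x_{w'}$ with $\lambda\in D$.

Choose $h\ge c$ with $b\theta\in kF$ for all $\theta\in F^h$. If
$\theta\in F^h$ starts at $w'$, then $\lambda\theta$ is the element of
$k\Phi$ obtained by reading the paths in $b\theta$ as words. Therefore
$\lambda\in k\Phi$, and for each $g$ in the support of $\lambda$ the
word $g\theta$ is a path starting at $w$. The reduced form of $g$ is
thus $\alpha\beta^{-1}$, where $\alpha$ and $\beta$ are positive words
and $\beta$ is an initial segment of $\theta$. This holds for every such
$\theta$, so $|\beta|<c$ by \eqref{eq:L}.

Now let $\eta\in F^c$ start at $w'$, and extend it to a path
$\theta\in F^h$. Each $g\eta$ is a nonempty initial segment of
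$g\theta$, and so it is a path from $w$ to $r(\eta)$. Hence there is
$q\in w(kF)r(\eta)$ with $x_w\otimes(b\eta-q)=0$.

It remains to note that $u\mapsto x_w\otimes u$ is injective on $wL(F)$.
It is injective on $w(kF)$, since distinct paths from $w$ give distinct
elements of $\Phi$. So an element $u$ of its kernel satisfies $u\nu=0$
for all long paths $\nu$, and $u=0$ by \eqref{eq:CK}. We conclude that
$b\eta=q\in kF$, as required.
\end{proof}

\subsection{Bounding the path algebra}

We say that $m\in M$ is \emph{finite} if there are a layer $C$ and
elements $m_1,\dots,m_t\in M$ such that
\[
(kE)\,m\subseteq m_1P'_C+\dots+m_tP'_C .
\]
Finite elements of $N$ are defined in the same way, with the roles of
$E$ and $F$ interchanged.

\begin{prop}\label{prop:finite}
For each $m\in M$, the element $m\nu$ is finite for all sufficiently
long paths $\nu$ in $F$. For each $n\in N$, the element $n\mu$ is finite
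for all sufficiently long paths $\mu$ in $E$.
\end{prop}

\begin{proof}
By symmetry it is enough to prove the first statement. The context
extends to one between $\widetilde R$ and $\widetilde{R'}$. So
$Z=Y\otimes_{R'}N$ is a finitely presented $\widetilde R$-module, and it
has no nonzero projective submodule by Lemma \ref{lem:noproj}.

In a finite presentation of $Z$, replace each relator $\rho$ by the
relators $\rho\mu$, where $\mu$ runs over the paths of a fixed large
length. By \eqref{eq:CK} this does not change the module, and now all
the coefficients lie in $\widetilde{P_C}$ for some layer $C$. Thus
$Z\cong W\otimes_{P_C}R$ with $W$ finitely presented over
$\widetilde{P_C}$. As $R$ is flat over $P_C$, a copy of
$v\widetilde{P_C}$ in $W$ would give a copy of $v\widetilde R$ in $Z$.
By Lemma \ref{lem:lewin}, $W$ is therefore finite-dimensional over $D$.

Given $z\in Z$, there are $h$ and a layer $C'\supseteq C$ such that all
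$z\mu$, with $\mu\in E^h$, lie in the image of $W\otimes_{P_C}P_{C'}$.
This image is finite-dimensional over $D$ and stable under $kE$. Hence
\begin{equation}\label{eq:locfin}
z(kE)\text{ spans a finite-dimensional $D$-space, for each }z\in Z.
\end{equation}

Write $1=\sum m_in_i$ with $m_i\in M$ and $n_i\in N$. We use
\eqref{eq:locfin} for the elements $x_w\otimes n_i$, and then apply the
$D$-linear map $Z\to Y$ given by $y\otimes n\mapsto y(nm)$. It follows
that the elements $x_w\otimes n_ipm$, for all $w$, $i$ and $p\in kE$,
span a finite-dimensional $D$-subspace of $Y$. So there is $d$ such that
$x_w\otimes n_ipm\nu\in X_K$ for all $w,i,p$ and all $\nu\in F^d$. Lemma
\ref{lem:test} gives
\[
n_i\,(kE)\,m\nu\subseteq P'\qquad\text{whenever }|\nu|\ge d+c .
\]

Choose a layer $C''$ such that $R'_{C''}$ contains the finitely many
elements $n_im$ and $n_ium_l$, with $u\in E^0\cup E^1$. Inserting
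$1=\sum m_ln_l$ after each factor of a path, we see that
$n_i(kE)m\subseteq R'_{C''}$. Since $P'\cap R'_{C''}=P'_{C''}$, we
obtain $(kE)m\nu\subseteq\sum_im_iP'_{C''}$ whenever $|\nu|\ge d+c$.
\end{proof}

\subsection{A uniform bound}

The bound in the next lemma depends only on the graph $F$. This is what
allows us to treat all the layers at once.

\begin{lem}\label{lem:uniform}
Let $y\in R'$. If $(kF)y$ is contained in a finitely generated right
$P'$-submodule of $R'$, then $y\in R'_{(c)}$.
\end{lem}

\begin{proof}
Let $T=\sum_it_iP'$ be such a submodule, and take $d$ with all
$t_i\in R'_{(d)}$. Then $T\subseteq P'+\sum_i\sum_{|\nu|<d}t_i\nu K$. So
there is $h$ such that, for every element of $T$, the homogeneous
components of degree greater than $h$ belong to $P'$. For large $l\ge c$
and $\mu\in F^l$, all the components of $\mu y$ have degree greater than
$h$. Hence $\mu y\in P'$.

Fix $w\in F^0$. Since $F$ has no sources, there is $\mu\in F^l$ with
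$r(\mu)=w$. Write $p=\mu y=\sum_\rho a_\rho\rho$, with $a_\rho\in K$. We
have $p\theta=\mu\mu^*p\theta$ for every $\theta\in F^l$. So, if
$a_\rho\ne0$, then $\mu$ is an initial segment of $\rho\theta$ for every
$\theta\in F^l$ starting at $r(\rho)$. By \eqref{eq:L}, this forces
$|\rho|+c>l$. It follows that $wy\eta=\mu^*p\eta\in P'$ for all
$\eta\in F^c$. Summing over $w$ gives the result.
\end{proof}

\begin{lem}\label{lem:onesided}
For all $n\in N$ and $m\in M$ there is $d$ such that
$nKm\subseteq R'_{(d)}$.
\end{lem}

\begin{proof}
Assume first that $n$ and $m$ are finite, say
\[
(kF)n\subseteq\sum_in_iP_C,\qquad(kE)m\subseteq\sum_jm_jP'.
\]
Given $a\in K$, let $b_1,\dots,b_t$ be a $k$-basis of a layer containing
$C$ and $a$. Then $P_C\,a\subseteq\sum_lb_l(kE)$, and so
\[
(kF)\,nam\subseteq\sum_{i,l,j}(n_ib_lm_j)P'.
\]
The module on the right depends on $a$. Nevertheless, Lemma
\ref{lem:uniform} gives $nam\in R'_{(c)}$ for every $a\in K$.

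In general, use Proposition \ref{prop:finite} to choose $h$ such that
$n\mu$ is finite for all $\mu\in E^h$, and then $h'$ such that
$\mu^*m\nu$ is finite for all $\mu\in E^h$ and $\nu\in F^{h'}$. For
$a\in K$ and $\nu\in F^{h'}$ we have
\[
nam\nu=\sum_{\mu\in E^h}(n\mu)\,\sigma^{-h}(a)\,(\mu^*m\nu)\in R'_{(c)} .
\]
Thus $d=h'+c$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The involutions of $R$ and $R'$ give a second context. Its
$R$-$R'$-bimodule is $N$, its $R'$-$R$-bimodule is $M$, and its
operations are
\[
x\cdot n\cdot x'=x'^*nx^*,\quad x'\cdot m\cdot x=x^*mx'^*,\quad
n\cdot m=(mn)^*,\quad m\cdot n=(nm)^*,
\]
for $x\in R$ and $x'\in R'$. In this context $m\cdot a\cdot n=(nam)^*$
for $a\in K$. Applying Lemma \ref{lem:onesided} to both contexts, we
find $d$ such that $nKm$ and $(nKm)^*$ are both contained in $R'_{(d)}$.

The elements of $R'_{(d)}$ have no components of degree less than $-d$,
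and the involution changes the sign of degrees. So the elements of $nKm$
have no components of degree greater than $d$. By \eqref{eq:depth},
\[
nKm\subseteq\sum_{|\rho|\le2d,\ |\nu|=d}K\rho\nu^*,
\]
and hence $nKm$ is small. Interchanging $E$ and $F$, we see that $mKn$
is small too.
\end{proof}

\section{Extension of scalars and Hazrat's invariant}\label{sec:scalars}

In this section we show that extending the ground field of $L^\sigma(E)$
corresponds to taking a power of the shift. Let $E^{[n]}$ be the graph
with vertex set $E^0$ and edge set $E^n$, whose adjacency matrix is
$A_E^n$. It is essential, and by \eqref{eq:L} it satisfies Condition (L)
if $E$ does. If $C$ is a layer of degree $n$, then $C$ is the fixed
field of $\sigma^n$. So the $C$-algebra $L^{\sigma^n}(E^{[n]})$ is
defined.

\begin{prop}\label{prop:power}
Let $E$ and $F$ be finite essential graphs with Condition (L), and let
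$C$ be a layer of degree $n$. Then the $C$-algebras
$L^\sigma(E)\otimes_kC$ and $L^\sigma(F)\otimes_kC$ are Morita
equivalent if and only if $A_E^n$ and $A_F^n$ are strongly shift
equivalent.
\end{prop}

\begin{proof}
The algebra $K\otimes_kC$ is a product of $n$ copies of $K$, and
$\sigma\otimes1$ permutes its primitive idempotents cyclically. Let
$\varepsilon$ be the one corresponding to the multiplication map
$K\otimes_kC\to K$, and put
$\varepsilon_j=(\sigma^j\otimes1)(\varepsilon)$. In $R\otimes_kC$ we
have $x\varepsilon=\varepsilon_jx$ for $x\in L(E)_j$. Hence
$\varepsilon$ is full, by \eqref{eq:CK}, and
\[
\varepsilon(R\otimes_kC)\varepsilon\cong\bigoplus_{j\in\Z}R_{nj}
\]
as $C$-algebras.

The natural homomorphism $L(E^{[n]})\to\bigoplus_jL(E)_{nj}$ is
surjective by \eqref{eq:CK}. It is graded and does not vanish on any
vertex, so it is injective by the Graded Uniqueness Theorem
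\cite[Theorem 4.8]{Tomforde}. The corner above is therefore isomorphic
to $L^{\sigma^n}(E^{[n]})$. The same holds for $F$, and we can apply
Theorem \ref{thm:main} to the extension $K/C$.
\end{proof}

Over a finite field there is a layer of every degree, and we obtain a
K-theoretic classification.

\begin{theor}\label{thm:hazrat}
Let $k=\F_q$, $K=\overline{\F}_q$ and $\sigma(a)=a^q$. For finite
essential graphs $E$ and $F$ with Condition (L), the following are
equivalent:
\begin{enumerate}
\item $K_0^{gr}(L(E))\cong K_0^{gr}(L(F))$ as ordered
$\Z[x,x^{-1}]$-modules.
\item For all sufficiently large $n$, the $\F_{q^n}$-algebras
$L^\sigma(E)\otimes\F_{q^n}$ and $L^\sigma(F)\otimes\F_{q^n}$ are Morita
equivalent.
\end{enumerate}
\end{theor}

\begin{proof}
By \cite[Theorem 3.10]{AP}, condition (1) holds if and only if $A_E$ and
$A_F$ are shift equivalent. By a theorem of Williams and of Kim and
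Roush \cite[Theorem 7.5.15]{LM}, this happens if and only if $A_E^n$ and
$A_F^n$ are strongly shift equivalent for all large $n$. Now use
Proposition \ref{prop:power}.
\end{proof}

\begin{corol}\label{cor:KR}
For every prime $p$ there are primitive graphs $E$ and $F$ such that the
$\F_p$-algebras $R=L^\sigma(E)$ and $R'=L^\sigma(F)$, where $\sigma$ is
the Frobenius automorphism of $\overline{\F}_p$, have the following
properties:
\begin{enumerate}
\item $R$ and $R'$ are purely infinite simple.
\item $K_i(R)\cong K_i(R')$ for all $i\in\Z$.
\item $R\otimes\F_{p^n}$ and $R'\otimes\F_{p^n}$ are Morita equivalent
for all large $n$.
\item $R$ and $R'$ are not Morita equivalent as rings.
\end{enumerate}
\end{corol}

\begin{proof}
Kim and Roush \cite{KR} found primitive matrices which are shift
equivalent but not strongly shift equivalent. Let $E$ and $F$ be their
graphs. Properties (1), (3) and (4) follow from Lemma \ref{lem:pis},
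Theorem \ref{thm:hazrat} and Theorem \ref{thm:main}, respectively.

For (2), choose one edge ending at each vertex of $E$. Let $t_+$ be the
sum of these edges and let $t_-=t_+^*$. Then $t_-t_+=1$, so $R$ is the
fractional skew monoid ring $R_0[t_+,t_-;\alpha]$, where
$\alpha(a)=t_+at_-$ \cite[Lemma 2.4]{AGGP}. The ring $R_0$ is
ultramatricial, hence regular supercoherent. So by \cite[Theorem 3.6 and
Section 7]{ABC} there is a long exact sequence
\[
\cdots\to K_i(R_0)\xrightarrow{1-\alpha_*}K_i(R_0)\to K_i(R)\to
K_{i-1}(R_0)\xrightarrow{1-\alpha_*}\cdots .
\]
Here $K_i(R_0)=K_0(L(E)_0)\otimes K_i(\overline{\F}_p)$. The map
$\alpha_*$ acts by $\sigma_*$ on the second factor, and by $x^{-1}$ on
the first factor $K_0(L(E)_0)=K_0^{gr}(L(E))$ \cite[Lemma 3.6]{AP}. Thus
the kernels and cokernels of $1-\alpha_*$ depend only on the module
$K_0^{gr}(L(E))$. The groups $K_i(\overline{\F}_p)$ vanish for $i<0$ and
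are divisible for $i>0$ \cite{Quillen}. So the extensions that determine
the groups $K_i(R)$ all split, and (2) follows.
\end{proof}

\end{document}
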